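# One inequality for mod-discrete expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Kowalski and Nikeghbali proved a Fourier estimate for signed measures on the integers. From it they derived Poisson–Charlier expansions in the point, Kolmogorov and total variation metrics. We prove the estimate and all three bounds from one inequality for the mass of a finite set. The proof uses no estimates for Charlier polynomials and treats all parameter ranges together. It gives the original constants in the first two metrics. In total variation it improves the factor $(\log\lambda)^{1/2}$ to $(\log\lambda)^{1/4}$, which we show is optimal.

## 1. Statements and previous work

For a finite signed measure $\sigma$ on $\mathbb Z$, write
$$\hat\sigma(\theta)=\sum_j\sigma\{j\}e^{ij\theta},\qquad \|\sigma\|=\sum_j|\sigma\{j\}|.$$
Let $p_\lambda$ be the Poisson law of mean $\lambda$, with $p_\lambda(j)=0$ for $j<0$. For $s>0$, put
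$$c_s=\max\{\pi^s/s,\ \tfrac12\Gamma(s/2)\}.$$
All numbering from, and comparisons with, [BKN] refer to the arXiv version of December 2009.

**Theorem 1 (basic estimate).** *Let $\gamma,\rho>0$ and $t\ge0$. Suppose that*
$$|\hat\sigma(\theta)|\le\gamma|\theta|^te^{-\rho\theta^2}\qquad(|\theta|\le\pi).$$
*Let $A\subset\mathbb Z$ be finite.*

*(a) If $A$ is a point, then $|\sigma(A)|\le\pi^{-1}c_{t+1}\,\gamma\,(\rho\vee1)^{-(t+1)/2}$.*

*(b) If $A$ is an interval and $t>0$, then $|\sigma(A)|\le c_t\,\gamma\,(\rho\vee1)^{-t/2}$.*

*(c) For every $A$, $|\sigma(A)|\le(c_{2t+1}|A|/\pi)^{1/2}\,\gamma\,(\rho\vee1)^{-t/2-1/4}$.*

Parts (a) and (b), applied to $\sigma=\mu-\nu$, are the main result of [BKN], Proposition 2.1. There one assumes $\hat\sigma=(\psi_\mu-\psi_\nu)\chi$, with $|\psi_\mu-\psi_\nu|\le\gamma_1|\theta|^t$ and $|\chi|\le\gamma_2e^{-\rho\theta^2}$, so our hypothesis holds with $\gamma=\gamma_1\gamma_2$. Their constants are exactly $\alpha_{1t}=c_{t+1}/\pi$ and $\alpha_{2t}=c_t$.

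**Theorem 2 (Poisson–Charlier expansion).** *Let $\lambda,K>0$ and $t\ge0$. Let $\mu$ be a probability measure on $\mathbb Z$, and write $\hat\mu=\psi\hat p_\lambda$. Let $Q(z)=\sum_{k=0}^rb_kz^k$ be a real polynomial with $Q(1)=1$ and*
$$|\psi(\theta)-Q(e^{i\theta})|\le K|\theta|^t\qquad(|\theta|\le\pi).\tag{1}$$
*Define $\nu\{j\}=\sum_kb_k\,p_\lambda(j-k)$, and put*
$$\Lambda=\lambda\vee1,\qquad\varepsilon=K\Lambda^{-t/2},\qquad L=\max\{1,\ \log(1/K),\ \log(\lambda+1)\}.$$
*Then:*

*(a) $\displaystyle\sup_j|\mu\{j\}-\nu\{j\}|\le\pi^{-1}c_{t+1}(\pi^2/2)^{(t+1)/2}\,\varepsilon\,\Lambda^{-1/2}$.*

*(b) If $t>0$, then $\displaystyle\sup_j|(\mu-\nu)((-\infty,j])|\le c_t(\pi^2/2)^{t/2}\,\varepsilon$.*

*(c) $\|\mu-\nu\|\le C\varepsilon\,(L+L^2/\Lambda)^{1/4}$, where $C$ depends only on $r$ and $t$.*

Parts (a) and (b) are Theorem 3.1 of [BKN], with the same constants. Section 3 translates the notation. Their Theorem 3.2 gives $\|\mu-\nu\|=O(\varepsilon\sqrt L)$ when $K<1$ or $1\le K\le\lambda^{(r+1)/2}$. Part (c) contains this, because $(L+L^2/\Lambda)^{1/4}\le2^{1/4}\sqrt L$.

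For fixed $K$ and $\lambda\to\infty$, part (c) has order $\lambda^{-t/2}(\log\lambda)^{1/4}$. This order cannot be improved.

**Theorem 3 (optimality).** *For each $t>0$ there is $c>0$ such that, for every sufficiently large $\lambda$, some probability measure $\mu$ satisfies (1) with $Q=1$ and $K=1$, and*
$$\|\mu-p_\lambda\|\ge c\,\lambda^{-t/2}(\log\lambda)^{1/4}.$$

### Previous work

Hwang [H] obtained sharp Poisson approximations when $\psi$ extends analytically to a disc of radius greater than one. Under hypothesis (1) alone, the simplest proofs and best bounds that I know are those of [BKN].

Total variation bounds without a logarithm are known under stronger hypotheses:

- Proposition 2.4 of [BKN] assumes bounds on second derivatives.
- Chhaibi, Delbaen, Méliot and Nikeghbali [CDMN] use the Wiener algebra to obtain asymptotic equivalents when $\psi$ is smooth.
- Méliot, Nikeghbali and Visentin [MNV] assume that $\psi$ is a power series in $e^{i\theta}-1$ with rapidly decreasing coefficients.
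- The Charlier–Parseval method of Zacharovas and Hwang [ZH] uses an $\ell^2$ norm with weight $1/p_\lambda$, which need not be finite under (1).

### What is new

The main simplification is in the expansion theorem. To reach total variation, [BKN] estimates Charlier polynomials in the two Poisson tails and splits the sum into three ranges. It then combines the point and Kolmogorov bounds, with separate cutoffs in three parameter regimes.

Here all three metrics come from inequality (3) below. Total variation needs one window, and uses neither of the other two bounds. The shorter proof also gives more:

- The power of $\log\lambda$ is optimal.
- There is no restriction on $K$.
- The constant is independent of the coefficients of $Q$, which enter the constants in the original proof.

For Proposition 2.1 taken alone, the gain is modest. Its original proof is already a short Fourier inversion argument. Ours merges the two parts and their case distinctions into one integral estimate, but it is not a different method. Remark 1 shows that this integral estimate cannot be avoided.

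The individual tools are classical. The Fourier bound for intervals goes back to Tsaregradskii [T]. Using positivity of $\mu$ to avoid tail assumptions is an idea of [BKN]. Cauchy–Schwarz on a window is standard, and gives a fourth root of a logarithm for Gaussian mixtures in [TP, Lemma 4]. To my knowledge, Theorems 2(c) and 3 are new.

## 2. The proof

### Proof of Theorem 1

Dropping either the exponential or the upper limit of integration gives, for $s>0$,
$$J_s:=\int_0^\pi\theta^{s-1}e^{-\rho\theta^2}d\theta\le\min\Big\{\frac{\pi^s}s,\ \frac{\Gamma(s/2)}{2\rho^{s/2}}\Big\}\le c_s(\rho\vee1)^{-s/2}.\tag{2}$$
Put $D(\theta)=\sum_{j\in A}e^{-ij\theta}$. Termwise integration and the evenness of $|D|$ give
$$|\sigma(A)|=\Big|\frac1{2\pi}\int_{-\pi}^\pi D\hat\sigma\,d\theta\Big|\le\frac\gamma\pi\int_0^\pi|D(\theta)|\,\theta^te^{-\rho\theta^2}d\theta.\tag{3}$$
For a point, $|D|=1$. For an interval, $D$ is a geometric sum, so $|D|\le1/\sin(\theta/2)\le\pi/\theta$. For any $A$, we have $\int_0^\pi|D|^2=\pi|A|$ and can apply Cauchy–Schwarz. So (3) is at most
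$$\gamma J_{t+1}/\pi,\qquad\gamma J_t,\qquad\gamma\,(|A|J_{2t+1}/\pi)^{1/2},$$
respectively. Now apply (2). ∎

### Proof of Theorem 2

The letter $C$ denotes constants depending only on $r$ and $t$.

Let $\sigma=\nu-\mu$, so that $\hat\sigma=(Q(e^{i\theta})-\psi)\hat p_\lambda$. Since
$$|\hat p_\lambda(\theta)|=e^{-2\lambda\sin^2(\theta/2)}\le e^{-2\lambda\theta^2/\pi^2},$$
Theorem 1 applies with $\gamma=K$ and $\rho=2\lambda/\pi^2$. As $\rho\vee1\ge2\Lambda/\pi^2$, this gives (a). It also gives (b), on letting the left end of the interval tend to $-\infty$.

For (c), let $S=\{j:\sigma\{j\}>0\}$ and let $I\subset\mathbb Z$ be finite. We use $\sigma(\mathbb Z)=0$, then $\mu\ge0$, then Theorem 1(c):
$$\tfrac12\|\sigma\|=\sigma(S)\le\sigma(S\cap I)+|\nu|(I^c)\le C\varepsilon\,|I|^{1/2}\Lambda^{-1/4}+|\nu|(I^c).\tag{4}$$
Put $B=\sum_k|b_k|$, and choose
$$x=\max\{1,\log(B/\varepsilon)\},\qquad h=2\sqrt{x(\lambda+x)},\qquad I=\mathbb Z\cap[\lambda-h,\ \lambda+h+r].$$
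If $Z\sim p_\lambda$ and $|s|\le1$, then $\mathbb Ee^{s(Z-\lambda)}=e^{\lambda(e^s-1-s)}\le e^{\lambda s^2}$. The measure $\nu$ is a combination of the laws of $Z,\dots,Z+r$. Markov's inequality with $s=\sqrt{x/(\lambda+x)}$ therefore gives
$$|\nu|(I^c)\le B\,\mathbb P(|Z-\lambda|>h)\le2Be^{\lambda s^2-sh}\le2Be^{-x}\le2\varepsilon.$$
Since $|I|\le(r+5)\sqrt{x(\Lambda+x)}$, inequality (4) becomes
$$\|\sigma\|\le C\varepsilon\,(x+x^2/\Lambda)^{1/4}.\tag{5}$$
We have $B\ge1$ and $x\le\log B+(1+t/2)L$. So (5) already proves (c) with a constant that depends on the coefficients, as in [BKN].

*Removing the dependence on the coefficients.* For $0\le k\le r$, let $\theta_k=k/((r+1)\sqrt\Lambda)$ and $z_k=e^{i\theta_k}$. Since $|\hat\mu|\le1$, we have $|\psi(\theta_k)|\le e^{\lambda\theta_k^2/2}\le2$. Hence $|Q(z_k)|\le2+\varepsilon$, by (1). In Lagrange's formula
$$Q(z)=\sum_kQ(z_k)\prod_{l\ne k}\frac{z-z_l}{z_k-z_l},$$
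the absolute values of the coefficients of each linear factor sum to $2/|z_k-z_l|\le\pi(r+1)\sqrt\Lambda$. Thus $B\le C\Lambda^{r/2}(1+\varepsilon)$, and
$$B/\varepsilon\le C\Lambda^{r/2}(1+\Lambda^{t/2}/K).$$
So $x\le CL$, and (5) gives (c). ∎

**Remark 1.** Theorem 1(a) is equivalent to the bound $J_{t+1}\le c_{t+1}(\rho\vee1)^{-(t+1)/2}$. To see this, take smooth even functions $f_n\ge0$, supported in $0<|\theta|<\pi$ and increasing there to $\gamma|\theta|^te^{-\rho\theta^2}$. Each is the transform of a finite signed measure $\sigma_n$ satisfying the hypothesis, and $\sigma_n\{0\}\to\gamma J_{t+1}/\pi$.

**Remark 2.** The argument also repairs a step in the 2009 proof of [BKN, Theorem 3.2], where a Gaussian tail bound is used outside its stated range. For $r=0$ and $\lambda=1/2$, that step requires $\mathbb P(Z\ge m)=O(K)$ with $m=\lceil1/2+\sqrt{3\log(1/K)}\rceil$. This fails as $K\to0$, because $-\log p_{1/2}(m)\sim m\log m$. In this regime our window has length of order $\log(1/K)$. That is affordable because only the square root of its length enters (4).

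## 3. The formulations in [BKN]

**Charlier form.** Write $Q(z)=\sum_{l=0}^r\tilde a_l(z-1)^l$, where $\tilde a_0=1$. For $j\ge0$ we have $p_\lambda(j-k)=p_\lambda(j)\binom jk k!\,\lambda^{-k}$. The binomial theorem gives
$$\nu\{j\}=p_\lambda(j)\sum_{l=0}^r(-1)^l\tilde a_lC_l(j;\lambda),\qquad C_l(j;\lambda)=\sum_{k=0}^l(-1)^k\binom lk\binom jk k!\,\lambda^{-k}.$$
So $\nu$ is the Poisson–Charlier measure of [BKN]. Condition (1), with $t=r+\delta$ and $K=K_{r\delta}$, is one of their two alternative hypotheses. Here $r\le t$, so the constant in Theorem 2(c) can be taken to depend on $t$ alone.

**Polynomials in $\theta$.** Their other hypothesis is
$$\Big|\psi(\theta)-\sum_{l=0}^ra_l(i\theta)^l\Big|\le K_{r\delta}|\theta|^{r+\delta},$$
with real $a_l$, $a_0=1$ and $0\le\delta\le1$. Let $Q$ be the Taylor polynomial of order $r$ of $\sum_la_l(\log z)^l$ at $z=1$. This is their choice of the $\tilde a_l$. The entire function $Q(e^{i\theta})-\sum_la_l(i\theta)^l$ vanishes to order at least $r+1$ at $0$. On $[-\pi,\pi]$ it is therefore bounded by $\Gamma_r|\theta|^{r+1}$, with $\Gamma_r$ depending on $a_1,\dots,a_r$. So (1) holds with $t=r+\delta$ and $K=K_{r\delta}+\Gamma_r\pi^{1-\delta}$, which is their constant $K_{r\delta}+G_{r\delta}$.

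**Other reference laws.** Replace $p_\lambda$ by a law $R$ with $|\hat R(\theta)|\le e^{-\rho\theta^2}$ on $[-\pi,\pi]$. Then Theorem 1(a) and (b) apply to $\mu-\nu$ with $\gamma=K$. This is [BKN, Theorem 5.1].

**Hwang's setting.** Suppose that $\mu$ is supported on the nonnegative integers and has generating function $g(z)e^{\lambda(z-1)}$, with $\lambda\ge1$. Suppose that $g$ is analytic and bounded by $M$ on $|z|<\eta$, where $\eta>1$. Let $\nu_r$ correspond to the Taylor polynomial of $g$ of order $r$ at $1$. Then
$$\|\mu-\nu_r\|=O_{r,M,\eta}\big(\lambda^{-(r+1)/2}\big).\tag{6}$$

Indeed, Cauchy's estimate gives $|g^{(l)}|/l!\le M(\eta-1)^{-l}$ on the closed unit disc. By Taylor's formula along the chord from $1$ to $e^{i\theta}$, condition (1) holds with $t=r+1$ and $K=M(\eta-1)^{-r-1}$.

As in [BKN], we remove the logarithm by going one order further. Put $l=r+1$. Theorem 2(c) gives
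$$\|\mu-\nu_l\|=O\big(\lambda^{-(l+1)/2}\sqrt{\log(\lambda+1)}\big)=O(\lambda^{-l/2}).$$
The measure $\nu_l-\nu_r$ is $g^{(l)}(1)/l!$ times the $l$-th convolution power of $\tau=p_{\lambda/l}(\cdot-1)-p_{\lambda/l}$. For $Y\sim p_{\lambda/l}$, we have $\|\tau\|=\mathbb E|lY/\lambda-1|\le\sqrt{l/\lambda}$. So $\|\nu_l-\nu_r\|=O(\lambda^{-l/2})$, which proves (6).

## 4. Proof of Theorem 3

This section is not needed for Theorems 1 and 2. We perturb $p_\lambda$ by about $\sqrt{\log\lambda}$ well-separated translates of itself, with Rudin–Shapiro signs [R].

**The signs.** For $n$ a power of two, define
$$U_1=V_1=1,\qquad U_{2n}=U_n+z^nV_n,\qquad V_{2n}=U_n-z^nV_n.$$
Then $U_n$ has degree $n-1$ and coefficients $\pm1$. By the parallelogram law, $|U_n|^2+|V_n|^2=2n$ on the unit circle.

Put $k=\lceil t\rceil$, $w=2^k$ and $d=n(k+1)-1$. Define
$$H(z)=\pm(z-1)^kU_n(z^{k+1})=\sum_{l=0}^dh_lz^l,$$
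with the sign chosen so that $h_d=1$. The coefficients form $n$ disjoint blocks of signed binomial coefficients. Also $|e^{iu}-1|^k\le2^{k-t}|u|^t$ for real $u$. Hence
$$|h_l|\le w,\qquad\sum_l|h_l|=wn,\qquad|H(e^{iu})|\le w\sqrt{2n}\,|u|^t.$$

**The measure.** Let $\lambda\ge1$ and $m=\lceil4\sqrt\lambda\rceil$, so that $16\lambda\le m^2\le25\lambda$. Put
$$\kappa=\frac1{w\sqrt{2n}\,m^t},\qquad\mu\{j\}=p_\lambda(j)+\kappa\sum_{l=0}^dh_l\,p_\lambda(j-lm).$$
Then $\psi(\theta)=1+\kappa H(e^{im\theta})$. So $\mu$ has total mass one, and $|\psi(\theta)-1|\le|\theta|^t$.

**Its distance from $p_\lambda$.** The intervals $I_l=\lambda+lm+[-m/2,m/2)$, for $0\le l\le d$, are disjoint. For $Z\sim p_\lambda$, Chebyshev's inequality gives $\mathbb P(Z+lm\in I_l)\ge3/4$.

Let $f$ equal the sign of $h_l$ on $I_l$, and let $f=0$ outside these intervals. Then $h_l\,\mathbb Ef(Z+lm)\ge|h_l|/2$. Integrating $f$ against $\mu-p_\lambda$ gives
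$$\|\mu-p_\lambda\|\ge\kappa wn/2=m^{-t}\sqrt{n/8}.\tag{7}$$

**Positivity.** The measure $\mu$ vanishes on the negative integers. Fix $j\ge0$ and write $q_l=p_\lambda(j-lm)$. We use the identity $p_\lambda(y-1)=(y/\lambda)p_\lambda(y)$.

Suppose first that $j>\lambda+(d+w)m$. For $l<d$,
$$q_{l+1}/q_l\ge(1+wm/\lambda)^m\ge1+w.$$
Hence
$$\sum_{l<d}|h_l|q_l\le\sum_{l<d}(q_{l+1}-q_l)\le q_d=h_dq_d,$$
and so $\mu\{j\}\ge0$.

Suppose instead that $j\le\lambda+(d+w)m$. For $l\le d$,
$$q_l/q_0\le\big(1+(d+w)m/\lambda\big)^{dm}\le e^{25d(d+w)}.$$
Hence, for a constant $C_0>0$ depending only on $t$,
$$\kappa\sum_l|h_l|q_l\le m^{-t}\sqrt{n/2}\,e^{25d(d+w)}q_0\le m^{-t}e^{C_0n^2}q_0.$$
So $\mu\{j\}\ge0$ provided that $C_0n^2\le t\log m$.

For large $\lambda$, take $n$ to be the largest power of two satisfying this inequality. Then $\mu$ is a probability measure, and $n\ge\frac12\sqrt{t\log m/C_0}$. Inequality (7) now gives the theorem. ∎
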